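# Exact asymptotics and log-periodic degree distributions of partial duplication graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In partial duplication growth a random vertex is copied, and each copied edge is kept with probability $p$. For $p<1/e$ the degree distribution of the non-isolated vertices is known to become stationary. The remaining range is analysed here. For every $p\in[1/e,1)$ and every initial graph with an edge, the exact leading asymptotics of the mean number of vertices of degree $k$ is found. For $p\le p_1\approx0.653$, the root of $p^2=\ln(1/p)$, the corresponding almost sure law for a single realization is also proved. Throughout $1/e<p<p_1$, no normalization makes the degree distribution stationary: with probability one it oscillates periodically in the logarithm of the graph size. The oscillation disproves a conjecture of Hermann and Pfaffelhuber, and its ensemble average determines the entire degree sequence of an initial graph of known size. For $p\ge p_1$ the mean distribution is asymptotically flat, whatever the initial graph.

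## I. Introduction

Graphs that grow by copying vertices were introduced to describe networks shaped by gene duplication [1–4]. In the basic model, a uniformly chosen vertex is duplicated and each edge of the copy is deleted with probability $\delta=1-p$. This is the duplication-mutation model of Ref. [3] without random edge addition.

Raval [5] showed that such graphs need not have a stationary degree distribution. For $p=1$ and $n$ vertices, he found that the mean fraction of vertices of degree $k$ scales as $n^{-k_{\min}}k^{k_{\min}-1}$, where $k_{\min}$ is the least non-zero initial degree. For $\delta>0$ he obtained decay exponents to first order in $\delta$ from an approximate master equation. He conjectured that large duplication graphs keep identifiable traces of their initial structure.

Later work has settled the case $p<1/e$. The fraction of isolated vertices tends to one for $p\le p_c\approx0.567$, where $p_ce^{p_c}=1$ [6], so attention has turned to the non-isolated vertices. Ispolatov, Krapivsky and Yuryev [7] predicted a power law for their degrees, with exponent $-2$ when $1/e\le p<1/2$. For $p<1/e$, Jordan [8] proved convergence in probability to a stationary law, and Jacquet, Turowski and Szpankowski [9] found its exact tail.

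Less is known for larger $p$. For $1/e<p<p_c$, Hermann and Pfaffelhuber [10] found the decay exponent of the mean non-isolated fraction. They also stated convergence of the normalized mean distribution under a hypothesis that they conjectured to hold. For $p>p_c$, Barbour and Lo [11] proved a log-normal law for the large degrees. Dey et al. [12] recently proved stationarity for all $p<p_c$ in a different model, in which the copy may be joined to its parent.

Three questions therefore remain for $p\ge1/e$:

(1) How many vertices of a given degree are there, on average and in one realization?

(2) Does the normalized degree distribution converge?

(3) How much of the initial graph does it remember?

To describe the answers, put
$$\ell=\ln(1/p),\qquad \theta=1+\frac{\ln\ell}{\ell},\qquad \Omega=\frac{2\pi p}{\ell}.$$
The number $\theta$ decreases with $p$ on $[1/e,1)$, and equals $1,0,-1$ at $p=1/e,\,p_c,\,p_1$. We show that the number $N_n(k)$ of vertices of degree $k\ge1$ satisfies
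$$\mathbb E N_n(k)\sim \frac{n^{\rho}}{(\ln n)^{\alpha}}\sum_r w_r\,\nu_r(k)\,n^{i\Omega r},$$
with explicit coefficients, of which only the $w_r$ depend on the initial graph. The regimes are as follows.

| Range | $\rho$ | $\alpha$ | Harmonics | Order of $\nu_0(k)$, $k\to\infty$ |
|---|---|---|---|---|
| $p=1/e$ | $2/e$ | $1/2$ | $r=0$ | $k^{-2}$ |
| $1/e<p<p_1$ | $p(1+\ell+\ln\ell)/\ell$ | $3/2$ | $r\in\mathbb Z$ | $k^{-1-\theta}\ln k$ |
| $p=p_1$ | $1/p-p$ | $1/2$ | $r=0$ | constant |
| $p_1<p<1$ | $1/p-p$ | $0$ | $r=0$ | constant |

For $p\le p_1$ the same law holds almost surely for $N_n(k)$ itself, with random amplitudes in place of the $w_r$. Section II treats the ensemble and Section III a single realization.

Several tools come from earlier work. The auxiliary Markov chain and power Lyapunov functions are those of Refs. [8,10,11]. Mellin transforms were used for $p<1/e$ in Ref. [9], and product solutions of Mellin recurrences are familiar from exponential functionals of Lévy processes [13]. The values of $\alpha$ and the flat profile have counterparts for branching processes in random environment [14,15]. Complex martingales are standard for profiles of random trees [16], and Ref. [12] uses a backward martingale decomposition of degree counts.

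## II. Partial duplication growth

Fix $p\in[1/e,1)$ and a simple graph $G_{m_0}$ with $m_0$ vertices and at least one edge. To form $G_{n+1}$, choose a uniform vertex of $G_n$ and join a new vertex to each of its neighbors independently with probability $p$. Below, $C$ and $c$ are positive constants that may change from line to line.

Functions of the degree are defined for $d\ge1$ and set to zero at $d=0$. Write $1_k$ and $1_+$ for the indicators of $\{k\}$ and $\{d\ge1\}$, and let $N_n[f]=\sum_d f(d)N_n(d)$. Define
$$\nabla f(d)=f(d+1)-f(d),\qquad Tf(d)=\mathbb Ef(\mathrm{Bin}(d,p)),\qquad Af=pd\,\nabla f+Tf .$$
A vertex of degree $d$ gains an edge with probability $pd/n$, so the exact master equation is
$$\mathbb E\big(N_{n+1}[f]\mid G_n\big)=N_n[f]+N_n[Af]/n.\tag{1}$$

Let $X_t$ be the chain that jumps from $d$ to $d+1$ at rate $pd$, and is thinned to $\mathrm{Bin}(d,p)$ at rate $1$. Put $S_tf(d)=e^t\,\mathbb E_df(X_t)$. Since $X$ is dominated by a Yule process, $\partial_tS_tf=S_tAf=AS_tf$ for polynomially bounded $f$. Given the thinning times, the chain started at $d$ is a sum of $d$ independent copies started at $1$. We write $\pi_i$ for the conditional probability that one copy equals $i$ at time $t$.

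Concentration of the binomial law gives, for each real $\sigma$,
$$Td^\sigma\le Cd^\sigma,\qquad Ad^\sigma=(a(\sigma)+o(1))\,d^\sigma\quad(d\to\infty),\qquad a(s)=ps+p^s.\tag{2}$$
The convex function $a$ has its real minimum at $\theta$, where $p^\theta=p/\ell$ and $a''(\theta)=p\ell$. Set
$$s_*=\max(\theta,-1),\qquad\rho=a(s_*),\qquad\lambda_r=\rho+i\Omega r,\qquad b(t)=e^{\rho t}(1+t)^{-\alpha},$$
with $\alpha$ and the range of $r$ as in the table.

The equations $AH=\lambda H$ and $H(1)=1$ determine $H(d)=h_d(\lambda)$ recursively, and $h_d$ is a polynomial of degree exactly $d-1$. For example, $h_2(\lambda)=\lambda/p$. Let $H_r(d)=h_d(\lambda_r)$. By Eq. (1),
$$M_r(n)=\frac{\Gamma(n)}{\Gamma(n+\lambda_r)}\,N_n[H_r]\quad\text{is a martingale, with mean}\quad w_r=M_r(m_0).\tag{3}$$

A *test function* will mean an exponentially decaying function, to which a multiple of $1_+$ may be added if $\theta>0$. The operator $A$ preserves this class.

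### A. Exact transform of the degree distribution

Define
$$\kappa_s(z)=\frac{a(s)-a(z)}{p(s-z)},\qquad R_s(z)=\prod_{j\ge1}\frac{\kappa_s(z+j)}{\kappa_s(j)},\qquad \chi_z(k)=\frac{\Gamma(k-z)}{k!},$$
and, for $\operatorname{Re}s>1$,
$$u_k(s)=\frac1{2\pi i}\int_{(1/2)}\chi_z(k)B_s(z)\,dz,\qquad B_s(z)=\frac{\Gamma(z)\Gamma(z+1)\Gamma(s-z)}{p\,\Gamma(s)}R_s(z).\tag{4}$$
Here $(c)$ denotes the upward line with real part $c$. The Appendix proves convergence and the following properties.

**(P1)** The function $u_k$ continues meromorphically to a half-plane $\operatorname{Re}s>s_*-\epsilon_0$. It has no pole there if $|\theta|<1$. Otherwise its only possible pole is a simple one at $s_*$. For $\theta\le-1$ the residue is $(1-\rho)/p^2$.

**(P2)** For a test function $f$, the series $u_f=\sum_kf(k)u_k$ converges locally uniformly off the pole. In closed vertical strips of the half-plane, $u_f(s)=O(|s|^{-1})$ and $u_f'(s)=O(|s|^{-5/4})$ as $|s|\to\infty$. For real $s>2$, $u_k(s)=O(k^{-9/4})$.

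**(P3)** Locally uniformly off the pole, for $\operatorname{Re}s<9/8$,
$$k^{1+s}u_k(s)\to Q(s)=\Gamma(s+1)R_s(s)/p\qquad(k\to\infty).$$
The function $Q$ has no zero with $\operatorname{Re}s\ge s_*$ and is positive for real $s>s_*$. It has a simple pole at $s_*$ when $|\theta|\ge1$.

We now identify $u_k$. Regard $\chi_z$ as a row vector. The binomial series gives $\chi_zT=p^z\chi_z$, and a direct computation of the birth term then gives
$$\chi_zA=a(z)\chi_z+pz(z+1)\chi_{z+1}.$$
Since $R_s(z-1)=\kappa_s(z)R_s(z)$, we have
$$D(z):=(a(s)-a(z))B_s(z)=\frac{\Gamma(z)\Gamma(z+1)\Gamma(s-z+1)}{\Gamma(s)}R_s(z-1).$$
Thus $D(z+1)=pz(z+1)B_s(z)$ and $D(1)=1$. The row vector $u=(u_k(s))$ therefore satisfies
$$\big(u\,(a(s)-A)\big)(k)=\frac1{2\pi i}\Big(\int_{(1/2)}-\int_{(3/2)}\Big)D(z)\chi_z(k)\,dz=1_1(k),$$
because the only pole between the lines is that of $\chi_z(1)$ at $z=1$.

For large real $s$, pair this identity with the bounded function $\phi=\int_0^\infty e^{-a(s)t}S_t1_k\,dt$, which solves $(a(s)-A)\phi=1_k$. The sums may be rearranged since $\sum_jj|u_j|<\infty$. We obtain
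$$u_f(s)=\int_0^\infty e^{-a(s)t}\,S_tf(1)\,dt,\tag{5}$$
first for $f=1_k$. By summation and analyticity, it holds for all test functions and all large $\operatorname{Re}s$.

### B. Asymptotic analysis

Invert Eq. (5), and deform the Bromwich line to the curve $a(\sigma+i\mathbb R)$ with $\sigma$ large. This is allowed because the transform is $O(1/|\lambda|)$ between them. Integrating by parts and moving the line with (P1) and (P2), we find
$$S_tf(1)=-\frac1{2\pi i\,t}\int_{(\sigma)}e^{ta(s)}u_f'(s)\,ds\qquad\text{for every }\sigma>s_*.\tag{6}$$
Note that $|e^{ta(s)}|\le e^{ta(\operatorname{Re}s)}$. There are three cases.

*Case $|\theta|<1$.* Move the line to $\sigma=\theta$. Because $a(s+2\pi i/\ell)=a(s)+i\Omega$, this line carries infinitely many saddle points $s_r=\theta+2\pi ir/\ell$, all of the same height. Folding it onto one period gives
$$S_tf(1)=-\frac1{2\pi t}\int_{-\pi/\ell}^{\pi/\ell}e^{ta(\theta+iy)}\sum_ru_f'(s_r+iy)\,e^{i\Omega rt}\,dy.$$
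By (P2), the sum is bounded and continuous in $y$, uniformly in $t$. Also $a(\theta+iy)-\rho=-p\ell y^2/2+O(y^3)$, with real part at most $-cy^2$ on this interval. Substitute $y=v/\sqrt t$ and use dominated convergence. This gives Eq. (8) below at $d=1$, with
$$\nu_r(k)=-\frac{u_k'(s_r)}{\sqrt{2\pi p\ell}}\sim\frac{Q(s_r)}{\sqrt{2\pi p\ell}}\;k^{-1-s_r}\ln k\qquad(k\to\infty).\tag{7}$$
The last relation follows from (P3) and Cauchy's formula. In particular, no harmonic $\nu_r$ vanishes identically.

*Case $|\theta|=1$.* Take $\sigma=\theta+t^{-1/2}$. The part of $u_f'$ that is regular at $\theta$ contributes $O(e^{\rho t}/t)$. In the double-pole part put $s=\theta+v/\sqrt t$, and use
$$\frac1{2\pi i}\int_{(1)}e^{p\ell v^2/2}v^{-2}\,dv=\sqrt{p\ell/2\pi}.$$
This gives $\nu_0(k)=\sqrt{p\ell/2\pi}\,\operatorname{Res}_{s=\theta}u_k$. It is asymptotic to a positive multiple of $k^{-2}$ if $\theta=1$, and is a positive constant if $\theta=-1$.

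*Case $\theta<-1$.* Move the line slightly to the left of $-1$, where $a(\operatorname{Re}s)<\rho$. The pole dominates, and gives the positive constant $\nu_0(k)=(p-\ell/p)(1-\rho)/p^2$.

To pass to a general initial degree, write $\nu_r[f]=\sum_kf(k)\nu_r(k)$. Equation (5) gives $u_{Af}=a\,u_f-f(1)$. Differentiating at $s_r$, where $a'=0$, or taking residues, we find $\nu_r[Af]=\lambda_r\nu_r[f]$. Induction with the recursion for $h_d$ shows that $g(d)=(h_d(A)g)(1)$ for every function $g$. Hence $S_tf(d)=S_t(h_d(A)f)(1)$, and for each fixed $d$,
$$S_tf(d)=b(t)\,[\Psi_f(d,t)+o(1)],\qquad\Psi_f(d,t)=\sum_rH_r(d)\,\nu_r[f]\,e^{i\Omega rt}.\tag{8}$$

### C. Bounds uniform in the degree

Let $\|g\|_\sigma=\sup_dd^{-\sigma}(|g(d)|+d\,|\nabla g(d)|)$. We claim that, for every test function $f$ and every $\sigma>s_*$,
$$\|S_tf\|_\sigma\le C\,b(t).\tag{9}$$

First let $f=1_1$, or $f=1_+$ if $\theta>0$. Then $S_tf(d)/d$ equals $e^t\mathbb E(\pi_1\pi_0^{d-1})$ or $e^t\mathbb E(1-\pi_0^d)/d$, so it is non-increasing in $d$. This gives $S_tf(d)\le Cb(t)d^\sigma$ when $\sigma\ge1$.

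For $s_*<\sigma<1$, Eq. (5) remains valid at $s=\sigma$ by Eq. (8) and analytic continuation. Using (P3), the monotonicity, and the semigroup property in turn,
$$c\,d^{-\sigma}S_tf(d)\le\frac{S_tf(d)}d\sum_{i\le d}i\,u_i(\sigma)\le\sum_iu_i(\sigma)S_tf(i)=\int_0^\infty e^{-a(\sigma)x}S_{t+x}f(1)\,dx\le Cb(t).$$

Any exponentially decaying $f$ satisfies $|f|\le CS_11_1$. Indeed, at time $1$ we have $\pi_1>0$, while $\pi_0$ is arbitrarily close to $1$ on the event of sufficiently many thinnings. The bound on $|S_tf|$ therefore holds for all test functions. The gradient bound follows from $pd\,\nabla S_tf=S_tAf-TS_tf$ and Eq. (2). This proves Eq. (9).

Next, we have
$$\|H_0\|_\sigma<\infty\quad(\sigma>s_*),\qquad|H_r|\le C_rH_0,\qquad H_0(d)\ge d^{-C}.\tag{10}$$
The first bound follows from Eqs. (8) and (9) by averaging over a period. For the second, $\Psi_{1_k}\ge0$ gives $|H_r(d)\nu_r(k)|\le H_0(d)\nu_0(k)$, and we take $k$ large.

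For the third, fix $j$ with $e^pp^j<1/2$. Given exactly $j$ thinnings by time $1$, the ratio $X_1/d$ tends to $e^pp^j$ in probability as $d\to\infty$. Hence $\mathbb P_d(1\le X_1\le d/2)\ge c$ for all $d\ge2$. The identity $S_1H_0=e^\rho H_0$ gives $H_0(d)\ge c\min_{1\le i\le d/2}H_0(i)$, which we iterate.

Finally, for $\sigma>s_*$ and $\epsilon>0$,
$$N_n[d^\sigma]=O(n^{a(\sigma)+\epsilon})\quad\text{in mean and almost surely}.\tag{11}$$
To see this, put $\lambda=a(\sigma)+\epsilon$. By Eq. (2), $Ad^\sigma\le\lambda d^\sigma+f$ for some finitely supported $f\ge0$. The function $V=d^\sigma+\int_0^\infty e^{-\lambda t}S_tf\,dt$ satisfies $AV\le\lambda V$, and is comparable to $d^\sigma$ by Eq. (9). Hence $N_n[V]\Gamma(n)/\Gamma(n+\lambda)$ is a non-negative supermartingale, which proves Eq. (11).

Let $\Delta_n$ be the maximum degree. Taking $\sigma$ large in Eq. (11) gives a bound of the kind proved in Ref. [17]:
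$$\mathbb P(\Delta_n>n^{p+\epsilon})\ \text{ decays faster than every power of }n.\tag{12}$$

### D. Asymptotic degree distribution of the ensemble

Let $\xi_j[g]=N_{j+1}[g]-\mathbb E(N_{j+1}[g]\mid G_j)$. For a test function $f$ and $m\le j\le n$, put $f_j=S_{\ln(n/j)}f$. Telescoping with Eq. (1) gives
$$N_n[f]=N_m[f_m]+\sum_{j=m}^{n-1}N_j\big[(1+A/j)f_{j+1}-f_j\big]+\sum_{j=m}^{n-1}\xi_j[f_{j+1}].\tag{13}$$
We divide by $b(\ln n)$, using
$$b(\ln(n/j))\le b(\ln n)\,j^{-\rho}(1+\ln j)^{3/2}.\tag{14}$$

For fixed $m$, Eq. (8) shows that the first term becomes $\Lambda_f^{(m)}(\ln n)+o(1)$, where
$$\Lambda_f^{(m)}(x)=m^{-\rho}\sum_dN_m(d)\Psi_f(d,x-\ln m)=\sum_rm^{-\lambda_r}N_m[H_r]\,\nu_r[f]\,e^{i\Omega rx}.$$
By Taylor's formula and Eq. (9), applied to $Af$ and $A^2f$, the second term is bounded in modulus by
$$C\sum_{j\ge m}j^{-2-\rho}(1+\ln j)^{3/2}N_j[d^\sigma].$$
For $\sigma$ close to $s_*$, this tends to zero as $m\to\infty$, in mean and almost surely, by Eq. (11). The third term has mean zero. Hence
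$$\lim_{m\to\infty}\limsup_{n\to\infty}\Big|\frac{\mathbb EN_n[f]}{b(\ln n)}-\mathbb E\Lambda_f^{(m)}(\ln n)\Big|=0.\tag{15}$$

Every tail of the sequence $\ln n$ is dense modulo the period $\ell/p$. The continuous periodic functions $\mathbb E\Lambda_f^{(m)}$ are therefore uniformly Cauchy. By Eq. (3), their limit has Fourier coefficients $w_r\nu_r[f]$. Applying this to $A^2f$ shows that the coefficients are $O(r^{-2})$, so the Fourier series converges absolutely.

The limit is strictly positive when $f=1_k$. Indeed, the semigroup property gives
$$e^{\rho y}\Psi_{1_k}(d,x+y)\ge\Psi_{1_i}(d,x)\,S_y1_k(i),$$
where $S_y1_k(i)>0$ for $y>0$, and this inequality passes to the limit. For large $i$, the limit for $1_i$ has average $w_0\nu_0(i)>0$, so it is positive somewhere. The limit for $1_k$ is then positive everywhere, by periodicity.

Lastly, $w_r\Gamma(m_0+\lambda_r)/\Gamma(m_0)$ is the value at $\lambda_r$ of the non-zero polynomial $\sum_dN_{m_0}(d)h_d(\lambda)$. When $|\theta|<1$, the limits determine every $w_r$, by Eq. (7), and hence determine this polynomial. The $h_d$ have distinct degrees, so the numbers $N_{m_0}(d)$ are determined too. We have proved the following.

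> **Result 1.** For every $p\in[1/e,1)$ and $k\ge1$,
> $$\mathbb EN_n(k)\sim\frac{n^\rho}{(\ln n)^\alpha}\sum_rw_r\,\nu_r(k)\,n^{i\Omega r}.$$
> If $1/e<p<p_1$, all but finitely many $w_r$ are non-zero. In that range, two initial graphs of equal size give asymptotically equal $\mathbb EN_n(k)$ for all $k$ only if they have the same degree sequence.

## III. A single realization

In this section $1/e\le p\le p_1$, so $s_*=\theta$. Since $p_1<2/3$, we have $\ell>\ln(3/2)>1/e$, and therefore
$$\rho-p=p(1+\ln\ell)/\ell>0.$$
This gap between the number of low-degree vertices and the maximum degree controls the fluctuations.

### A. Almost sure asymptotics

We must bound the last term of Eq. (13). Let $I_j(d)$ indicate that the vertex added to $G_j$ has degree $d$. Let $J_j(d)$ be $1/d$ times the number of old vertices of degree $d$ joined to it. Both lie in $[0,\Delta_j]$, and
$$N_{j+1}[g]-N_j[g]=\sum_d\big[I_j(d)g(d)+J_j(d)\,d\,\nabla g(d)\big].$$
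By Eq. (2),
$$\sum_dd^\sigma\,\mathbb E\big(I_j(d)+J_j(d)\mid G_j\big)\le CN_j[d^\sigma]/j.\tag{16}$$

Use tildes for the conditionally centered variables. For $K\ge m_0$ a power of two, put
$$\Xi_K(d)=\max_{K\le l<2K}\Big|\sum_{j=K}^l\tilde I_j(d)\Big|+\max_{K\le l<2K}\Big|\sum_{j=K}^l\tilde J_j(d)\Big|.$$
For $K\le j<\min(2K,n)$, Eq. (9) bounds both $\|f_{j+1}\|_\sigma$ and $K\|f_{j+1}-f_j\|_\sigma$ by $Cb(\ln(n/K))$. Summation by parts and Eq. (14) therefore give, for $m$ a power of two,
$$\sup_{n>m}\frac1{b(\ln n)}\Big|\sum_{j=m}^{n-1}\xi_j[f_{j+1}]\Big|\le C\sum_{K=m,2m,4m,\dots}K^{-\rho}(1+\ln K)^{3/2}\sum_dd^\sigma\Xi_K(d).\tag{17}$$

Take $\sigma=\theta+h$ with $h>0$ small, and let $\eta=(\rho-p)/8$. Doob's inequality and Eqs. (11), (12) and (16) give
$$\mathbb E\,\Xi_K(d)^2\le Cd^{-\sigma}K^{p+a(\sigma)+2\epsilon},\qquad\sum_dd^{\sigma+h}\,\mathbb E\,\Xi_K(d)\le CK^{a(\sigma+h)+\epsilon}.$$
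Use the first bound for $d\le K^\eta$ and the second for $d>K^\eta$. Then
$$\sum_dd^\sigma\,\mathbb E\,\Xi_K(d)\le CK^{2\eta+(p+a(\sigma))/2+\epsilon}+CK^{a(\sigma+h)-\eta h+\epsilon}.$$
Because $a'(\theta)=0$, both $a(\sigma)$ and $a(\sigma+h)$ equal $\rho+O(h^2)$. Both exponents are thus below $\rho$ when $h$, and then $\epsilon$, are small. The right side of Eq. (17) consequently tends to zero almost surely as $m\to\infty$.

By Eq. (10), the martingales $M_r(n)$ are bounded in $L^1$, so they have almost sure limits $W_r$. The argument following Eq. (15) now applies to each realization, and gives
$$\frac{N_n[f]}{b(\ln n)}-\Lambda_f(\ln n)\to0\quad\text{a.s.},\qquad\Lambda_f(x)=\sum_rW_r\,\nu_r[f]\,e^{i\Omega rx}.\tag{18}$$
It also shows that every $\Lambda_{1_k}$ is strictly positive on the event $W_0>0$.

### B. Positivity of the leading amplitude

Let $\bar\sigma=\max(1,\sigma)$. One step changes at most $\Delta_n$ old degrees. Hence, if $\|V\|_\sigma<\infty$, the increment $Y_n=N_{n+1}[V]-N_n[V]$ satisfies
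$$|Y_n|\le C\Delta_n^{\bar\sigma},\qquad\mathbb E(|Y_n|\mid G_n)\le CN_n[d^\sigma]/n.\tag{19}$$

Take $V=H_0$ and $\sigma$ slightly above $\theta$. Since $\rho>p$, Eqs. (11), (12) and (19) bound the increment variances of $M_0(n)$ by $Cn^{-1-\zeta}$ for some $\zeta>0$. Thus $\mathbb E(M_0(n)-W_0)^2\le Cn^{-\zeta}$. By Eq. (10), every $M_r(n)$ converges in $L^2$, and $\mathbb EW_r=w_r$.

By Borel–Cantelli, $|M_0(n)-W_0|\le n^{-\zeta/4}$ eventually along powers of two. To prove $W_0>0$, it therefore suffices to show that almost surely
$$N_n[H_0]\ge n^{\rho-o(1)}.\tag{20}$$

*Step 1: edges.* The number $E_n$ of edges is $n^{2p+o(1)}$ almost surely. This is known [6,8], and has a short proof. The ratio $x_j=(E_{j+1}-E_j)/E_j$ lies in $[0,1]$ and has conditional mean $2p/j$. The martingale strong law gives $\sum_{j<n}x_j\sim2p\ln n$. Since $\ln(1+x)\ge x\ln2$ on $[0,1]$ and $2\ln2>1$, Eq. (12) gives $x_n\le\Delta_n/E_n\to0$. Hence $\ln E_n\sim2p\ln n$.

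*Step 2: a sufficient condition.* Suppose that for each small $h>0$, with $\sigma=\theta+h$, there is $c>0$ such that
$$\Delta_n^{\bar\sigma}/N_n[d^\sigma]=O(n^{-c})\quad\text{a.s.}\tag{21}$$
Given $\epsilon>0$, take $V=d^\sigma+LH_0$. By Eqs. (2) and (10), $V$ is comparable to $d^\sigma$, and $AV\ge(\rho-\epsilon)V$ if $L$ is large.

The relative increments $y_n=Y_n/N_n[V]$ then have conditional mean at least $(\rho-\epsilon)/n$. By Eqs. (19) and (21), they tend to zero and their conditional second moments are almost surely summable. Thus $\sum y_n^2$ and $\sum(y_n-\mathbb E(y_n\mid G_n))$ converge. Summing $\ln(1+y_n)$ and letting $\epsilon\to0$ gives $N_n[d^\sigma]\ge n^{\rho-o(1)}$.

Now fix any $\eta>0$. Degrees above $n^\eta$ contribute at most $n^{a(\sigma+h)-\eta h+o(1)}$ to $N_n[d^\sigma]$, which is negligible for small $h$. At least $n^{\rho-2\eta-o(1)}$ vertices therefore have degree in $[1,n^\eta]$. Since $H_0(d)\ge d^{-C}$ and $\eta$ is arbitrary, this proves Eq. (20). It also gives $N_n[1_+]\ge n^{\rho-o(1)}$.

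*Step 3: $p<p_c$.* Here $0<\sigma<2$, and $N_n[d^\sigma]\ge2E_n\Delta_n^{\min(\sigma-1,0)}$. Equation (21) follows from Step 1 and Eq. (12).

*Step 4: $p_c\le p\le p_1$.* Use the same vertex choices and the same uniform variables for all retention probabilities. The graph then increases with $p$. Since $\rho\to1$ as $p\uparrow p_c$, Steps 2 and 3 give $N_n[1_+]\ge n^{1-o(1)}$. Now $|\sigma|<1$, so Cauchy–Schwarz gives
$$N_n[d^\sigma]\ge N_n[d^{-1}]\ge N_n[1_+]^2/(2E_n)\ge n^{2-2p-o(1)}.$$
Because $p<2/3$, Eq. (21) holds again.

> **Result 2.** For $1/e\le p\le p_1$, almost surely $W_0>0$ and, for every $k\ge1$,
> $$N_n(k)\sim\frac{n^\rho}{(\ln n)^\alpha}\sum_rW_r\,\nu_r(k)\,n^{i\Omega r},$$
> where $\mathbb EW_r=w_r$. For $p<p_c$, the number of non-isolated vertices obeys the same law with $\nu_r[1_+]$ in place of $\nu_r(k)$.

### C. Absence of a stationary distribution

Now let $1/e<p<p_1$. Results 1 and 2 show that oscillation occurs with positive probability. To show that it is almost sure, let $\varphi(G)$ be the probability, starting from $G$, of the event
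$$\mathcal Z=\{W_r=0\text{ for all }r\ne0\}.$$
Let $G'$ be $G$ with a new leaf $v'$ attached to a vertex $v$ of degree $d\ge1$. We shall prove that, uniformly in $G$ and $v$,
$$\varphi(G)+\varphi(G')\le2-c.\tag{22}$$

Run the growth in continuous time, with every vertex duplicating at rate one. The size is asymptotic to $\mathcal Ye^t$, where $\mathcal Y$ is independent of the sequence of graphs and is gamma distributed with shape equal to the initial size. Thus $e^{-\lambda_rt}N[H_r]\to\mathcal Y^{\lambda_r}W_r$. For $r=0$, the mean of this limit equals the initial value, so the martingale is uniformly integrable.

Call an initial vertex together with its descendants a *family*. The sum of $e^{-\lambda_rt}H_r(\text{degree})$ over one family is also a martingale. It is uniformly integrable by Eq. (10).

Couple the two processes by obtaining the one started from $G$ through deletion of the family of $v'$. Their limits differ by $U_r+U_r'$, where $U_r'$ is the contribution of the family of $v'$ and $U_r$ is the change in the contribution of the family of $v$. The joint law of these variables depends only on $d$, and
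$$\mathbb E(U_r+U_r')=1+h_{d+1}(\lambda_r)-h_d(\lambda_r).$$
This is a polynomial of degree $d$ in $\lambda_r$. Therefore
$$c_d:=\mathbb P(U_r+U_r'\ne0\text{ for some }r\ne0)>0,$$
and $\varphi(G)+\varphi(G')\le2-c_d$. The law of $U_1'$ does not depend on $d$, and its mean is $1$. Equation (22) thus follows once we show that $\mathbb E|U_1|\to0$ as $d\to\infty$.

Let $X$ and $X'$ start at $d$ and $1$, sharing thinning times but otherwise independent. They describe the numbers of neighbors of a descendant of $v$ outside and inside the family of $v'$. Taking expectations over the family of $v$ and using Fatou's lemma,
$$\mathbb E|U_1|\le\sup_te^{(1-\rho)t}\,\mathbb E|H_1(X_t+X_t')-H_1(X_t)|.\tag{23}$$

Fix $k$ with $\nu_1(k)\ne0$, and let $d\ge2k$. By exchangeability of the $d+1$ copies,
$$\mathbb P(X_t+X_t'=k,\ X_t'>0)\le\frac k{d+1}\,\mathbb P_{d+1}(X_t=k).$$
Given the thinning times, the probability that $X_t=k$ is $\sum_{j=1}^k\binom djq_j\pi_0^{d-j}$, with $q_j\ge0$ independent of $d$. Since $(1-\pi_0)\pi_0^{\lceil d/2\rceil}\le2/d$, it follows that
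$$\mathbb P(X_t=k,\ X_t'>0)\le\frac Cd\,\mathbb P_{\lfloor d/2\rfloor}(X_t=k).$$
Apply these two bounds at time $t+x$. With $\theta<\sigma<1$, the Markov property and Eq. (9) give
$$e^t\,\mathbb E\big|S_x1_k(X_t+X_t')-S_x1_k(X_t)\big|\le Cb(t+x)\,d^{\sigma-1}.$$
Divide by $b(x)$ and let $x\to\infty$ in steps of one period. Equation (8) and Fatou's lemma yield, for every phase $x$,
$$e^t\,\mathbb E\big|\Psi_{1_k}(X_t+X_t',x)-\Psi_{1_k}(X_t,x)\big|\le Ce^{\rho t}d^{\sigma-1}.$$
Taking the first Fourier coefficient in $x$ bounds the right side of Eq. (23) by $Cd^{\sigma-1}$, which tends to zero. This proves Eq. (22).

By Lévy's zero-one law, $\varphi(G_n)\to1$ on $\mathcal Z$. But $N_n(1)\to\infty$ by Result 2, and a vertex can have degree one only if it was born with degree one. Infinitely many steps therefore add a leaf, and Eq. (22) forces $\mathbb P(\mathcal Z)=0$.

Choose $r\ne0$ with $W_r\ne0$, and let $f=1_1$, or $f=1_+$ if $p<p_c$. If $N_n(k)/N_n[f]$ converges, then $\Lambda_{1_k}$ is proportional to $\Lambda_f$, so that $\nu_r(k)/\nu_0(k)=\nu_r[f]/\nu_0[f]$. By Eq. (7), the left side is asymptotic to a non-zero multiple of $k^{-2\pi ir/\ell}$. Equality can thus hold only on a set of $k$ of density zero.

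It remains to examine self-averaging. Suppose that every ratio $N_n(k)/N_n(1)$ differs from a deterministic sequence by $o(1)$ in probability. Then every $\Lambda_{1_k}/\Lambda_{1_1}$ is deterministic. Comparing Fourier coefficients gives
$$\rho\Lambda_{1_1}+\Lambda_{1_1}'=\sum_k(A1_1)(k)\,\Lambda_{1_k},$$
so $\Lambda_{1_1}'/\Lambda_{1_1}$ is deterministic as well. It follows that $W_r=\gamma_rW_0$ for constants $\gamma_r$.

Take expectations, first unconditionally and then given that the first new vertex is isolated. This gives
$$w_r=\gamma_rw_0,\qquad \frac{w_r}{m_0+\lambda_r}=\frac{\gamma_rw_0}{m_0+\rho}.$$
Hence $w_r=0$ for all $r\ne0$, contrary to Result 1.

> **Result 3.** Let $1/e<p<p_1$. Almost surely, for all $k$ outside a set of density zero, $N_n(k)/N_n(1)$ has no limit. It approaches a non-constant function of $\ln n$ with period $\ell/p$. For $p<p_c$, the same holds for the fraction of non-isolated vertices that have degree $k$. The ratios $N_n(k)/N_n(1)$ are not all asymptotically deterministic.

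## IV. Discussion

The oscillation has a simple heuristic origin. A vertex separated from the initial graph by $j$ duplications has degree of order $n^pp^j$. The logarithms of these scales form a lattice of spacing $\ell$, which drifts at speed $p$ in $\ln n$. The lattice returns to itself whenever $\ln n$ increases by $\ell/p$. At $p=1/2$, the pattern repeats each time the graph quadruples in size.

The conjecture of Ref. [10] (Remark 2.7, concerning the hypothesis of Proposition 2.5) fails for $1/e<p<p_c$ when its rate of edge deletion is zero. It concerns a process $Z_t$ on $[0,1]$ that satisfies $\mathbb E_x(1-Z_t)^d=\mathbb E_d(1-x)^{X_t}$. It asserts in particular that $\mathbb E_xZ_t^2/\mathbb E_xZ_t$ converges for every $x\in(0,1]$. With $f_x(d)=1-(1-x)^d$, this ratio equals $2-S_tf_x(2)/S_tf_x(1)$. Since $H_r(2)=\lambda_r/p$ and $\nu_0[f_x]>0$, convergence and Eq. (8) would force $\nu_1[f_x]=0$ for every $x$. Then $\nu_1$ would vanish identically, contrary to Eq. (7).

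The exponent $-2$ predicted in Ref. [7] is correct at $p=1/e$, where Result 2 gives an almost sure stationary law for the non-isolated vertices. For $1/e<p<p_1$, the limiting profile averaged over a period instead behaves as $k^{-1-\theta}\ln k$. These exponents refer to the limit $n\to\infty$ followed by $k\to\infty$.

For $p\ge p_1$, the mean fraction of vertices of degree $k$ has decay exponent exactly $1+p-1/p=1-2\delta-\delta^2-\cdots$. The first two terms agree with the perturbative eigenvalue of Ref. [5]. The scaling exponent in this range is $0$ for every initial graph, so the value $k_{\min}-1$ of pure duplication does not survive any small $\delta>0$. Memory of the initial graph takes another form. For $1/e<p<p_1$, the mean oscillation encodes the whole initial degree sequence, which proves an ensemble version of Raval's conjecture.

Two cases are not treated here: single realizations for $p>p_1$, and the model with random edge addition.

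## Appendix: Analytic properties of the transform

*Zeros.* Since $p^\theta=p/\ell$,
$$\kappa_s(z)=1-\int_0^1p^{xs+(1-x)z-\theta}\,dx=1-\frac{p^{s-1}-p^{z-1}}{z-s}.$$
If $\operatorname{Re}s$ and $\operatorname{Re}z$ are at least $\theta$, the integrand has modulus at most one. A zero then requires the integrand to equal one identically, so that $s=z$ and $\operatorname{Re}s=\theta$.

For $\operatorname{Re}s\ge\theta$ and $j\ge1$, it follows that $\kappa_s(s+j)\ne0$, and that $\kappa_s(j)=0$ only when $s=j=\theta=1$. That zero is simple because $a''(1)>0$. All these factors are positive for real $s>\theta$.

Since $\kappa_s(j)\to1$ as $|s-j|\to\infty$, we may choose $\epsilon_0>0$ so that the $\kappa_s(j)$ have no further zeros in $\operatorname{Re}s\ge s_*-\epsilon_0$. We also require that this half-plane contain no integer below $s_*$.

*Growth.* Let $s$ and $z$ range over fixed vertical strips, with $s$ in this half-plane and away from the possible zero. For large $j$,
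$$|\kappa_s(z+j)-\kappa_s(j)|\le C\min(1/j,\,|z|/j^2)+Cp^j.$$
The product $R_s(z)$ therefore converges, is entire in $z$, and is bounded by $C(1+|z|)^C$. For $\operatorname{Re}z\ge1/2$, and $s-z$ away from the non-positive integers, Stirling's formula gives
$$|B_s(z)|\le C(1+|s|)^{-\operatorname{Re}z}(1+|z|)^Ce^{-\pi|\operatorname{Im}z|/2}.\tag{A1}$$
This justifies Eq. (4) and the contour shifts in $z$.

*Continuation.* Choose $c\in[5/4,7/4]$ at distance at least $1/4$ from $\operatorname{Re}s+\mathbb Z$. Moving the line in Eq. (4) to $(c)$ gives
$$u_k(s)=\frac{1_1(k)}{a(s)-a(1)}+\sum_{0\le j<c-\operatorname{Re}s}\frac{(-1)^j(s)_j}{p\,j!}\,\Gamma(s+j+1)R_s(s+j)\chi_{s+j}(k)+\frac1{2\pi i}\int_{(c)}\chi_z(k)B_s(z)\,dz,\tag{A2}$$
where $(s)_j=s(s+1)\cdots(s+j-1)$. Different choices of $c$ agree by the residue theorem, so this continues $u_k$ to the whole half-plane.

For $\operatorname{Re}s>1/2$, Eq. (4) shows that the only possible pole comes from the simple zero of $\kappa_s(1)$. Elsewhere, Eq. (A2) can have poles only at $s=0$ and $s=-1$. At those points the poles of $\chi_{s+j}(1)$ are cancelled by $(s)_j$. Only the pole of $\Gamma(s+1)$ in the term $j=0$ remains. Its residue is
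$$R_{-1}(-1)/p=\kappa_{-1}(0)/p=(1-a(-1))/p^2.$$
This proves (P1).

For $k\ge2$ and $\operatorname{Re}z\le7/4$ in a fixed strip, $|\chi_z(k)|\le Ck^{-1-\operatorname{Re}z}$. The terms of the finite sum in Eq. (A2) decay exponentially in $|\operatorname{Im}s|$. With Eq. (A1), this gives
$$\Big|u_k(s)-\frac{1_1(k)}{a(s)-a(1)}\Big|\le C(1+|s|)^{-5/4}\,k^{-1-\min(\operatorname{Re}s,\,5/4)}.$$
The bound holds for $k\ge2$ away from the pole, and for $k=1$ when $|\operatorname{Im}s|\ge1$. Summation over $k$ and Cauchy's estimate prove (P2).

Finally, the term $j=0$ in Eq. (A2) is $Q(s)\chi_s(k)\sim Q(s)k^{-1-s}$. The remaining terms are $O(k^{-2-\operatorname{Re}s}+k^{-9/4})$. Together with the location of the zeros of $\kappa$, this proves (P3).

## References

[1] A. Bhan, D. J. Galas, and T. G. Dewey, Bioinformatics **18**, 1486 (2002).

[2] F. Chung, L. Lu, T. G. Dewey, and D. J. Galas, J. Comput. Biol. **10**, 677 (2003).

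[3] R. V. Solé, R. Pastor-Satorras, E. Smith, and T. B. Kepler, Adv. Complex Syst. **5**, 43 (2002).

[4] J. Kim, P. L. Krapivsky, B. Kahng, and S. Redner, Phys. Rev. E **66**, 055101(R) (2002).

[5] A. Raval, *Some asymptotic properties of duplication graphs*, arXiv:cond-mat/0307717.

[6] F. Hermann and P. Pfaffelhuber, ALEA Lat. Am. J. Probab. Math. Stat. **13**, 687 (2016).

[7] I. Ispolatov, P. L. Krapivsky, and A. Yuryev, Phys. Rev. E **71**, 061911 (2005).

[8] J. Jordan, ALEA Lat. Am. J. Probab. Math. Stat. **15**, 1431 (2018).

[9] P. Jacquet, K. Turowski, and W. Szpankowski, in *AofA 2020*, LIPIcs **159**, article 16 (2020).

[10] F. Hermann and P. Pfaffelhuber, *The partial duplication random graph with edge deletion*, arXiv:1904.00718. Statement numbers refer to the arXiv text.

[11] A. D. Barbour and T. Y. Y. Lo, *The expected degree distribution in transient duplication divergence models*, arXiv:2105.14227.

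[12] P. S. Dey, N. Maitra, J. M. Manthripragada, and G. Terlov, *Uniform duplication-divergence random graphs I: Degrees and local limits*, arXiv:2611.00123.

[13] P. Patie and M. Savov, Electron. J. Probab. **23**, no. 75 (2018).

[14] J. Geiger, G. Kersting, and V. A. Vatutin, Ann. Inst. H. Poincaré Probab. Statist. **39**, 593 (2003).

[15] C. Böinghoff, *Limit theorems for strongly and intermediately supercritical branching processes in random environment with linear fractional offspring distributions*, arXiv:1311.1327.

[16] B. Chauvin, M. Drmota, and J. Jabbour-Hattab, Ann. Appl. Probab. **11**, 1042 (2001).

[17] A. Frieze, K. Turowski, and W. Szpankowski, *On the concentration of the maximum degree in the duplication-divergence models*, arXiv:2308.04336.
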